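# Sharp lower bounds for pseudodifferential operators with an ellipsoidal symbol

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We find the best lower bound for the Weyl operator whose symbol is a nondecreasing function of an arbitrary nonnegative quadratic form. For a positive definite form the inequality has an explicit remainder. This proves, with the optimal constant, Lerner's conjecture on anisotropic ellipsoids. The main step is a Pfaffian formula which extends a classical positivity property of the Laguerre polynomials to unequal frequencies.

2020 Mathematics Subject Classification: Primary 35S05; Secondary 81S30, 33C45, 15A15.

## 1. Introduction.

Let $F$ be a measurable function on $\mathbb R^{2d}$ of at most polynomial growth, and let $h>0$. The Weyl operator with symbol $F$ is defined, as a form on $\mathcal S(\mathbb R^d)$, by
$$\langle Op_h^{Weyl}(F)f,g\rangle=(2\pi h)^{-d}\int_{\mathbb R^{2d}}F(Z)H_h(f,g,Z)\,dZ. \tag{1.1}$$
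The integral converges because the Wigner function
$$H_h(f,g,Z)=\int_{\mathbb R^d}e^{-\frac ih y\cdot\xi}f\Big(x+\frac y2\Big)\overline{g\Big(x-\frac y2\Big)}\,dy,\qquad Z=(x,\xi), \tag{1.2}$$
belongs to $\mathcal S(\mathbb R^{2d})$.

A nonnegative symbol need not give a nonnegative operator. For smooth nonnegative symbols with bounded derivatives, the sharp Gårding and Fefferman–Phong inequalities give the lower bounds $-Ch$ and $-Ch^2$ (see [HO], Chapter 18). For quadratic symbols the exact bound is known. Let $Q(Z)=AZ\cdot Z$, with $A$ symmetric and nonnegative, and let $J$ be the standard symplectic matrix. The eigenvalues of $JA$ are $\pm ia_1,\dots,\pm ia_d$, and the numbers $a_j\ge0$ are called the symplectic eigenvalues of $Q$. The bottom of the spectrum of $Op_h^{Weyl}(Q)$ is $h(a_1+\dots+a_d)$, the quantity which appears in Melin's inequality [M].

Explicit bounds also exist for radial symbols $F(Z)=\Phi(|Z|^2)$ with $\Phi$ nondecreasing. When $F$ is smooth and bounded together with its derivatives, Amour, Jager and Nourrigat [A-J-N] proved that
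$$\langle Op_h^{Weyl}(F)f,f\rangle\ge\frac1h\int_0^\infty\Phi(t)e^{-t/h}dt\ \|f\|^2. \tag{1.3}$$
Flandrin [FL] for $d=1$, and Lieb and Ostrover [L-O] for every $d$, showed that the standard Gaussian maximizes the integral of the Wigner function over any centered ball. As noted in [L-O], this extends to monotone radial weights. The best constant in (1.3) is therefore
$$\frac1{(d-1)!\,h^d}\int_0^\infty\Phi(t)\,t^{d-1}e^{-t/h}dt. \tag{1.4}$$
A recent application of this result is given in [N].

These proofs need all the symplectic eigenvalues to be equal. The general case cannot be reached by comparing symbols, since the Weyl quantization does not preserve order. For an arbitrary ellipsoid $E$, even the inequality $Op_h^{Weyl}(\mathbf 1_E)\le I$ is left open in Lerner's memoir ([L], Conjecture 8.1.1; see also Chapter 3 there), and we know of no later proof. The same inequality for all convex sets, conjectured in [FL], is false [D-D-L].

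This article treats all the symbols
$$F(Z)=\Phi(Q(Z)), \tag{1.5}$$
where $Q$ is a nonnegative quadratic form on $\mathbb R^{2d}$ and $\Phi:[0,\infty)\to\mathbb R$ is nondecreasing, right-continuous and of at most polynomial growth. No smoothness is required. Right-continuity is only a normalization: if $Q\ne0$, it affects $F$ on a null set. For $n\geq1$ and $b\in[0,\infty)^n$, set
$$I_\Phi(b)=\int_{[0,\infty)^n}\Phi(b_1\tau_1+\dots+b_n\tau_n)\,e^{-(\tau_1+\dots+\tau_n)}\,d\tau. \tag{1.6}$$

**Theorem 1.1** *Let $F$ be as in (1.5), and let $a=(a_1,\dots,a_d)$ be the symplectic eigenvalues of $Q$. For every $h>0$ and every $f\in\mathcal S(\mathbb R^d)$,*
$$\langle Op_h^{Weyl}(F)f,f\rangle\ \ge\ I_\Phi(ha)\,\|f\|^2. \tag{1.7}$$
*For each choice of $\Phi$, $Q$ and $h$, the constant $I_\Phi(ha)$ is the largest possible.*

If $Q$ is positive definite, we denote by $g_Q$ a normalized ground state of $Op_h^{Weyl}(Q)$. It is a Gaussian function.

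**Theorem 1.2** *Suppose in addition that $Q$ is positive definite. Then (1.7) is an equality for $f=g_Q$ and, for every $f\in\mathcal S(\mathbb R^d)$,*
$$\langle Op_h^{Weyl}(F)f,f\rangle\ \ge\ I_\Phi(ha)\,\|f\|^2+\gamma\,\|f-\langle f,g_Q\rangle g_Q\|^2, \tag{1.8}$$
*where*
$$\gamma=\min_{1\le j\le d}\Big[I_\Phi\Big(ha,\frac{ha_j}2,\frac{ha_j}3\Big)-I_\Phi\Big(ha,\frac{ha_j}2\Big)\Big]. \tag{1.9}$$
*If $\Phi$ is not constant, then $\gamma>0$, so only the multiples of $g_Q$ give equality in (1.7).*

For indicator functions the proof bounds both ends of the spectrum.

**Corollary 1.3** *(i) Let $E=\{Z:\ Q(Z-Z_0)<1\}$, where $Z_0\in\mathbb R^{2d}$ and $Q$ is positive definite with symplectic eigenvalues $a$. Then*
$$\|Op_h^{Weyl}(\mathbf 1_E)\|_{\mathcal L(L^2)}=\int_{\tau\in[0,\infty)^d,\ ha\cdot\tau<1}e^{-(\tau_1+\dots+\tau_d)}d\tau\ <1, \tag{1.10}$$
*and this number is a simple eigenvalue, with a Gaussian eigenfunction.*

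*(ii) If $q$ is a convex polynomial of degree at most $2$ and $E=\{q<0\}$, then $Op_h^{Weyl}(\mathbf 1_E)$ is bounded and $-I\le Op_h^{Weyl}(\mathbf 1_E)\le I$.*

Part (i) proves Conjecture 8.1.1 of [L]. Part (ii) covers the convex anisotropic paraboloids, which are the other subject of Section 8.1 of [L].

**Remarks**

1 - For $Q(Z)=|Z|^2$ the constant in (1.7) is (1.4). For $\Phi(t)=t$ it is $h(a_1+\dots+a_d)$. In the latter case $\gamma=\frac h3\min a_j$, while the true spectral gap is $2h\min a_j$.

2 - Since the constant is optimal, the operator is nonnegative if and only if $I_\Phi(ha)\ge0$.

3 - If $\Phi$ is smooth near $0$ and $\Phi^{(m)}(0)$, $m\ge1$, is its first nonzero derivative there, Taylor's formula gives
$$I_\Phi(ha)=\Phi(0)+\Phi^{(m)}(0)\,h^m\sum_{|\beta|=m}a^\beta+\mathcal O(h^{m+1}).$$

4 - One cannot replace $Q^{1/2}$ by an arbitrary norm, even one that increases with each $x_j^2+\xi_j^2$ and depends only on these quantities. We show in Section 3 that, for all large $d$, there is $R>0$ such that the indicator function of $\{\sum_j(x_j^2+\xi_j^2)^{1/2}>R\}$ has a Weyl operator which is not nonnegative.

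## 2. Proof of Theorems 1.1 and 1.2.

Until the last step of this section we take $h=1$, omit it from the notation, and assume that
$$Q(x,\xi)=\sum_{j=1}^da_j(x_j^2+\xi_j^2),\qquad a_j>0. \tag{2.1}$$

Let $(u_\alpha)_{\alpha\in\mathbb N^d}$ be the orthonormal Hermite basis of $L^2(\mathbb R^d)$, and let $L_n(x)=\frac{e^x}{n!}\frac{d^n}{dx^n}(x^ne^{-x})$ be the Laguerre polynomials. We use two classical facts ([FO], Section 1.9, or [L-O], Section 2). First, a rotation by $\theta$ in the plane $(x_j,\xi_j)$ multiplies $H(u_\alpha,u_\beta,\cdot)$ by $e^{\pm i(\alpha_j-\beta_j)\theta}$. Second,
$$H(u_\alpha,u_\alpha,Z)=2^d\prod_{j=1}^dw_{\alpha_j}(x_j^2+\xi_j^2),\qquad w_n(\tau)=(-1)^ne^{-\tau}L_n(2\tau). \tag{2.2}$$

We write $\widetilde v(s)=\int_0^\infty e^{-st}v(t)dt$, $s>0$, for the Laplace transform and $*$ for convolution on $[0,\infty)$. For $c>0$, let $p_c(t)=c^{-1}e^{-t/c}$, so that $\widetilde p_c(s)=(1+cs)^{-1}$. For $b\in(0,\infty)^n$, let
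$$G_b(t)=\int_{\tau\in[0,\infty)^n,\ b\cdot\tau<t}e^{-(\tau_1+\dots+\tau_n)}d\tau=(p_{b_1}*\dots*p_{b_n}*1)(t). \tag{2.3}$$

For $t>0$, let $\chi_t$ be the indicator function of $\{Q<t\}$. The operator $Op^{Weyl}(\chi_t)$ is bounded, since $\chi_t$ is integrable and $|H(f,g,Z)|\le2^d\|f\|\|g\|$. Both theorems will be derived from the following description of it.

**Proposition 2.1** *Let $t>0$. If $\alpha\ne\beta$, then*
$$\langle Op^{Weyl}(\chi_t)u_\alpha,u_\beta\rangle=0. \tag{2.4}$$
*The eigenvalues $\lambda_\alpha(t)=\langle Op^{Weyl}(\chi_t)u_\alpha,u_\alpha\rangle$ satisfy*
$$|\lambda_\alpha(t)|\le\lambda_0(t)=G_a(t). \tag{2.5}$$
*Moreover, for every $j$ such that $\alpha_j\ge1$,*
$$\lambda_0(t)-\lambda_\alpha(t)\ \ge\ G_{(a,\,a_j/2)}(t)-G_{(a,\,a_j/2,\,a_j/3)}(t)\ >0. \tag{2.6}$$

*Proof of (2.4).* Choose $j$ with $\alpha_j\ne\beta_j$. Since $\chi_t$ is invariant under the rotations of the plane $(x_j,\xi_j)$, the angular integration in that plane gives $0$ in (1.1).

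*Proof of (2.5).* By (2.2), with $\tau_j=x_j^2+\xi_j^2$,
$$\lambda_\alpha(t)=\int_{\tau\in[0,\infty)^d,\ a\cdot\tau<t}\ \prod_{j=1}^dw_{\alpha_j}(\tau_j)\,d\tau.$$
In particular $\lambda_\alpha$ is bounded and continuous, and $\lambda_0=G_a$. From $\widetilde L_n(s)=(s-1)^ns^{-n-1}$ we get $\widetilde w_n(s)=(1-s)^n(1+s)^{-n-1}$. Fubini's theorem then gives
$$\widetilde\lambda_\alpha(s)=\prod_{j=1}^d\frac1{1+a_js}\ \cdot\ \frac1s\prod_{j=1}^d\Big(\frac{1-a_js}{1+a_js}\Big)^{\alpha_j}. \tag{2.7}$$
Formulas of this type are obtained from Mehler's formula in [L], Chapters 2 and 3.

For $b\in(0,\infty)^n$, define
$$v_b(t)=\frac1{2\pi i}\int_\Gamma e^{st}\prod_{k=1}^n\frac{1-b_ks}{1+b_ks}\ \frac{ds}s,\qquad t\ge0, \tag{2.8}$$
where $\Gamma$ is a positively oriented circle around all the poles. For $n=0$ this is the constant $1$. The function $v_b$ is real, is the sum of $1$ and of decaying exponentials with polynomial coefficients, and depends continuously on $(b,t)$. The rational function in (2.8) vanishes at infinity, so
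$$\widetilde v_b(s)=\frac1s\prod_{k=1}^n\frac{1-b_ks}{1+b_ks}.$$
Take for $b$ the list of length $|\alpha|$ in which each $a_j$ is repeated $\alpha_j$ times. By (2.7) and the injectivity of the Laplace transform,
$$\lambda_\alpha=p_{a_1}*\dots*p_{a_d}*v_b. \tag{2.9}$$
The functions $p_{a_j}$ are positive, so (2.5) follows from (2.3), (2.9) and the next lemma.

**Lemma 2.2** *For every $n\geq 1$, every $b\in(0,\infty)^n$ and every $t\ge0$, one has $|v_b(t)|\le1$.*

When all the $b_k$ equal $1$, one has $1-v_b(t)=2e^{-t}\sum_{k<n}(-1)^kL_k(2t)$. The bound $v_b\le1$ is then the inequality of Feldheim [F] and Askey–Gasper [A-G] on which [A-J-N] relies. We do not use that inequality.

The proof shows that $v_b(t)$ is the mean of a random sign. It uses two identities for Pfaffians of even order $n$. Let $\Delta=\{y\in\mathbb R^n:\ 0<y_1<\dots<y_n\}$. De Bruijn's formula [B] states that, for $\varphi_1,\dots,\varphi_n\in L^1(0,\infty)$,
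$$\int_\Delta\det\big(\varphi_j(y_k)\big)\,dy=\mathrm{Pf}\Big(\int_0^\infty\!\!\int_0^\infty\mathrm{sgn}(y-x)\,\varphi_j(x)\varphi_k(y)\,dx\,dy\Big)_{1\le j,k\le n}. \tag{2.10}$$
Schur's formula [S] states that, for $c_1,\dots,c_n>0$,
$$\mathrm{Pf}\Big(\frac{c_j-c_k}{c_j+c_k}\Big)_{1\le j,k\le n}=\prod_{j<k}\frac{c_j-c_k}{c_j+c_k}. \tag{2.11}$$
The probability density used below is a known deformation of the Laguerre orthogonal ensemble (see [F-R]). Applying (2.10) to the number of points in an interval is a standard technique of random matrix theory (see [T-W]).

*Proof of Lemma 2.2.* By continuity we may assume that $t>0$ and that the numbers $c_k=1/b_k$ are distinct. The residue theorem gives
$$v_b(t)=1-2\sum_{j=1}^nR_je^{-c_jt},\qquad R_j=\prod_{k\ne j}\frac{c_k+c_j}{c_k-c_j}. \tag{2.12}$$
Suppose we add a parameter $c_{n+1}$ and let it tend to $+\infty$. The new term of the sum tends to $0$, and the others tend to their former values. It is therefore enough to treat even $n$.

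Let $\varphi_j(y)=c_je^{-c_jy}$ and $D(y)=\det(\varphi_j(y_k))$. By Rolle's theorem and induction, a nontrivial real linear combination of $n$ distinct real exponentials has at most $n-1$ real zeros. Hence $D$ does not vanish on the connected set $\Delta$, and it has a constant sign there. For these functions, the double integral in (2.10) equals
$$K_{jk}=\frac{c_j}{c_j+c_k}-\frac{c_k}{c_j+c_k}.$$
Thus
$$\int_\Delta D(y)\,dy=\mathrm{Pf}\,K\ne0. \tag{2.13}$$

Let $\varepsilon(y)=1$ for $y\le t$ and $\varepsilon(y)=-1$ for $y>t$. We apply (2.10) to the functions $\varepsilon\varphi_j$. The product $\varepsilon(x)\varepsilon(y)$ is $-1$ on $\{x\le t<y\}$ and on $\{y\le t<x\}$, and is $1$ elsewhere. Setting $e_j=e^{-c_jt}=\int_t^\infty\varphi_j$, the double integral becomes
$$K_{jk}-2\big[(1-e_j)e_k-e_j(1-e_k)\big]=K_{jk}+2(e_j-e_k).$$
Hence
$$\int_\Delta\varepsilon(y_1)\cdots\varepsilon(y_n)\,D(y)\,dy=P(e),\qquad P(e)=\mathrm{Pf}\big(K_{jk}+2(e_j-e_k)\big). \tag{2.14}$$

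We now compute $P$, regarding $e_1,\dots,e_n$ as independent variables. Let $n=2m$, let $(\eta_j)$ be a basis of $\mathbb R^n$, and set
$$\omega=\sum_{j<k}K_{jk}\,\eta_j\wedge\eta_k,\qquad\sigma=2\Big(\sum_je_j\eta_j\Big)\wedge\Big(\sum_k\eta_k\Big).$$
By the definition of the Pfaffian, $(\omega+\sigma)^m=m!\,P(e)\,\eta_1\wedge\dots\wedge\eta_n$. Since $\sigma\wedge\sigma=0$, the left side equals $\omega^m+m\,\omega^{m-1}\wedge\sigma$. So $P$ is an affine function of $e$, with $P(0)=\mathrm{Pf}\,K$.

To find the coefficient of $e_1$, take $e_2=\dots=e_n=0$. Only the first row and column of $K$ are changed, $K_{1k}$ becoming $K_{1k}+2e_1$ for $k\ge2$. The Pfaffian is linear in $(K_{12},\dots,K_{1n})$. The coefficient is therefore twice the Pfaffian of the skew-symmetric matrix obtained from $K$ by replacing these entries by $1$. That matrix is the limit of $K$ as $c_1\to+\infty$. By (2.11), and because $n-1$ is odd,
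$$\frac1{\mathrm{Pf}\,K}\,\frac{\partial P}{\partial e_1}=2\prod_{k\ge2}\frac{c_1+c_k}{c_1-c_k}=-2R_1.$$
A permutation of the pairs $(c_j,e_j)$ multiplies $P$ and $\mathrm{Pf}\,K$ by the same sign, so the same formula holds for every index. Thus $P(e)/\mathrm{Pf}\,K=1-2\sum_jR_je_j$.

Combining this with (2.12), (2.13) and (2.14), we obtain
$$v_b(t)=\frac{\int_\Delta\varepsilon(y_1)\cdots\varepsilon(y_n)\,D(y)\,dy}{\int_\Delta D(y)\,dy}. \tag{2.15}$$
Since $D$ has a constant sign and $|\varepsilon|=1$, the lemma follows. ∎

*Proof of (2.6).* Order the list $b$ of (2.9) so that $b_1=a_j$, and let $n=|\alpha|$. Write $V_0=1$, $V_k=v_{(b_1,\dots,b_k)}$ and $Y_k=(V_{k-1}+V_k)/2$. Then $\widetilde Y_k=\widetilde V_{k-1}/(1+b_ks)$, that is, $Y_k=p_{b_k}*V_{k-1}$. Consequently
$$Y_k(0)=0,\qquad b_kY_k'=V_{k-1}-Y_k=\tfrac12(V_{k-1}-V_k),$$
and so $V_{k-1}^2-V_k^2=2b_k(Y_k^2)'$. We sum over $k$ and integrate. Using $1-v\ge(1-v^2)/2$ and $Y_1(t)=1-e^{-t/a_j}$, we get
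$$\int_0^t(1-v_b)\ \ge\ \frac12\int_0^t(1-v_b^2)=\sum_{k=1}^nb_kY_k(t)^2\ \ge\ a_j(1-e^{-t/a_j})^2.$$
By Lemma 2.2 we have $1-v_b\ge0$. Also $p_{a_j}\ge a_j^{-1}e^{-t/a_j}$ on $[0,t]$. Therefore
$$\big(p_{a_j}*(1-v_b)\big)(t)\ \ge\ e^{-t/a_j}(1-e^{-t/a_j})^2\ >0. \tag{2.16}$$
A comparison of Laplace transforms shows that
$$G_{(c,\,c/2)}(t)=(1-e^{-t/c})^2,\qquad G_{(c,\,c/2,\,c/3)}(t)=(1-e^{-t/c})^3.$$
The lower bound in (2.16) is the difference of these two functions for $c=a_j$. Convolving (2.16) with the positive functions $p_{a_k}$, $k\ne j$, and using (2.3) and (2.9), we obtain (2.6). ∎

*End of the proof of Theorems 1.1 and 1.2.* We first keep $h=1$ and $Q$ as in (2.1), so that we can take $g_Q=u_0$. Let $d\Phi$ be the Stieltjes measure of $\Phi$ on $(0,\infty)$. It is nonnegative, and $\Phi(r)=\Phi(0)+d\Phi((0,r])$. Hence
$$F=\Phi(0)+\int_{(0,\infty)}(1-\chi_t)\,d\Phi(t),\qquad I_\Phi(b)=\Phi(0)+\int_{(0,\infty)}(1-G_b(t))\,d\Phi(t). \tag{2.17}$$

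Let $f\in\mathcal S(\mathbb R^d)$ and $f_\alpha=\langle f,u_\alpha\rangle$. Since $(F-\Phi(0))\,|H(f,f,\cdot)|$ is integrable, we may insert (2.17) in (1.1) and apply Fubini's theorem. With (2.4) and $\lambda_0=G_a$, this gives
$$\langle Op^{Weyl}(F)f,f\rangle-I_\Phi(a)\|f\|^2=\int_{(0,\infty)}\ \sum_{\alpha\ne0}|f_\alpha|^2\big(\lambda_0(t)-\lambda_\alpha(t)\big)\,d\Phi(t). \tag{2.18}$$
The right side vanishes for $f=u_0$. All its terms are nonnegative, so the sum and the integral can be exchanged. By (2.6) and (2.17), $\int(\lambda_0-\lambda_\alpha)\,d\Phi\ge\gamma$ for each $\alpha\ne0$. This proves (1.7) and (1.8). If $\Phi$ is not constant, then $d\Phi\ne0$, and the strict inequality in (2.6) gives $\gamma>0$.

Next let $h>0$ and let $Q$ be any positive definite form. The unitary dilation $f\mapsto h^{-d/4}f(h^{-1/2}\,\cdot)$ reduces the problem to $h=1$, with $Q$ replaced by $hQ$ and $a$ by $ha$. By Williamson's theorem ([HO], Theorem 21.5.3), a linear symplectic change of variables brings a positive definite form to the shape (2.1). For every affine symplectic map $S$, there is a unitary operator $U$, mapping $\mathcal S(\mathbb R^d)$ onto itself, such that
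$$H(Uf,Ug,SZ)=H(f,g,Z) \tag{2.19}$$
([HO], Theorem 18.5.9). This proves Theorem 1.2, and Theorem 1.1 for positive definite $Q$. It also shows that the Wigner function of $g_Q$ is positive.

Finally, let $Q$ be only nonnegative. For $0<\delta\le1$, set $Q_\delta(Z)=Q(Z)+\delta|Z|^2$. By continuity of the eigenvalues of a matrix, the symplectic eigenvalues $a(\delta)$ of $Q_\delta$, suitably ordered, tend to $a$ as $\delta\to0$. Then $\Phi(ha(\delta)\cdot\tau)\to\Phi(ha\cdot\tau)$ for almost every $\tau$. Indeed, if $a\ne0$, then $ha\cdot\tau$ is a continuity point of $\Phi$ for almost every $\tau$; if $a=0$, we use right-continuity at $0$. By dominated convergence, $I_\Phi(ha(\delta))\to I_\Phi(ha)$.

Right-continuity also gives $\Phi\circ Q_\delta\to F$ pointwise, with a polynomial bound independent of $\delta$. So (1.7) passes to the limit. Since $F\le\Phi\circ Q_\delta$ and the Wigner function of $g_{Q_\delta}$ is positive,
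$$\langle Op_h^{Weyl}(F)g_{Q_\delta},g_{Q_\delta}\rangle\le\langle Op_h^{Weyl}(\Phi\circ Q_\delta)g_{Q_\delta},g_{Q_\delta}\rangle=I_\Phi(ha(\delta))\longrightarrow I_\Phi(ha).$$
The constant in (1.7) is therefore optimal. ∎

## 3. Proof of Corollary 1.3 and of Remark 4.

*Proof of Corollary 1.3.* In case (i), the dilation above and (2.19) show that $Op_h^{Weyl}(\mathbf 1_E)$ is unitarily equivalent to the operator $Op^{Weyl}(\chi_1)$ of Proposition 2.1, with $a$ replaced by $ha$. By (2.4) and (2.5), its norm is the eigenvalue $G_{ha}(1)$, which is the integral in (1.10). By (2.6) this eigenvalue is simple. Its eigenfunction is the image of $u_0$, hence a Gaussian.

In case (ii), each set $E_\delta=\{q(Z)+\delta|Z|^2<0\}$, $\delta>0$, is empty or an ellipsoid, and these sets increase to $E$ as $\delta$ decreases to $0$. By (i) and dominated convergence in (1.1),
$$|\langle Op_h^{Weyl}(\mathbf 1_E)f,g\rangle|\le\|f\|\,\|g\|,\qquad f,g\in\mathcal S(\mathbb R^d).$$
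The symbol is real, so the form extends to a self-adjoint operator of norm at most $1$. ∎

*Proof of Remark 4.* By scaling we may take $h=1$. Let $F_R$ be the indicator function of the remark, and let $u=u_{(1,\dots,1)}$. Let $\mu$ be the image of the signed measure $w_1(\tau)d\tau=(2\tau-1)e^{-\tau}d\tau$ under $\tau\mapsto\sqrt\tau$. By (2.2),
$$T(R):=\langle Op^{Weyl}(F_R)u,u\rangle=\mu^{*d}\big((R,\infty)\big).$$
Since $\int_0^\infty\tau^pw_1(\tau)d\tau=(2p+1)\Gamma(p+1)$, the moments of $\mu$ of orders $0,1,2$ are $1,\sqrt\pi,3$. Hence $\widehat\mu(\theta)=\int e^{i\theta r}d\mu(r)$ satisfies
$$|\widehat\mu(\theta)|^2=1+(\pi-3)\theta^2+\mathcal O(\theta^3).$$
As $\pi>3$, we can fix $\theta>0$ with $|\widehat\mu(\theta)|>1$. By Fubini's theorem,
$$\int_0^\infty T(R)\,dR=d\sqrt\pi,\qquad\int_0^\infty e^{i\theta R}\,T(R)\,dR=\frac{\widehat\mu(\theta)^d-1}{i\theta}.$$
If $T$ were nonnegative on $(0,\infty)$, we would get $|\widehat\mu(\theta)|^d\le1+d\sqrt\pi\,\theta$. This fails for all large $d$. ∎
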